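\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\F{\mathbb{F}}
\newcommand\K{\mathbb{K}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lev}{lev}

\title{Chordal matroids and the freeness of binary arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Stanley, a graphic arrangement is free exactly when its graph is chordal.
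Extensions are known for signed graphs with all loops and for regular matroids.
In this paper, we settle the problem for all arrangements defined over the field with two elements.
Such an arrangement is free if and only if its matroid is chordal and has no flat isomorphic to $M^{*}(K_{3,3})$.
It follows that Orlik's conjecture on restrictions, which fails in general, holds for binary arrangements.
We also give a combinatorial rule for the exponents and characterize the free multiplicities on every binary arrangement in characteristic two.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A \textbf{hyperplane arrangement} is a finite set of linear hyperplanes in a vector space.
It is \textbf{free} if the polynomial vector fields tangent to all its members form a free module (see Section~\ref{sec:review}).
A central problem is to read freeness from the intersection lattice.
Terao conjectured that this is possible over each fixed field.
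Tsujie \cite{Tsu} has recently found a counterexample over $\F_{121}$, and even where the conjecture is true, an explicit criterion is seldom available.
The model for such a criterion is the following.

\begin{theorem}[Stanley; see {\cite[Theorem 3.3]{ER94}}]\label{Stanley}
The arrangement of the hyperplanes $\{x_i-x_j=0\}$, where $\{i,j\}$ runs over the edges of a simple graph, is free if and only if the graph is chordal.
\end{theorem}

Suyama, Torielli, and Tsujie \cite{STT19} extended this theorem to the subarrangements of type $B_\ell$ given by signed graphs with all loops in which each negative edge is parallel to a positive one.
Torielli and Tsujie \cite{TT} removed the last assumption.
Their answer consists of two conditions on cycles and one sporadic forbidden graph, and the same conditions govern an arrangement over $\F_2$ attached to the signed graph \cite{STT24}.
In another direction, Liang and Wang \cite{LW} proved that, over any field, an arrangement with a regular matroid is free if and only if it is supersolvable.

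Each of these results concerns a special class of binary matroids.
Ziegler \cite[Theorem 2.5]{Zie90} showed that, for a binary matroid, freeness depends only on the matroid and the characteristic, but this does not tell which binary matroids are free.
We answer that question.
Unless otherwise stated, $\K$ is a field of characteristic two.

\begin{definition}
A \textbf{configuration} is a set $A$ of nonzero vectors in $V=\F_2^{\ell}$.
We regard $v\in V$ as the linear form $\sum_i v_ix_i$ on $\K^\ell$ and define the \textbf{binary arrangement}
\[
\A(A)\coloneqq\{\Ker(v)\mid v\in A\}.
\]
We call $A$ free if $\A(A)$ is free.
A \textbf{localization} of $A$ is the intersection of $A$ with a subspace of $V$.
Two configurations are \textbf{isomorphic} if a linear isomorphism between their spans carries one onto the other.
\end{definition}

A \textbf{circuit} is a minimal nonempty set of vectors with sum zero.
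Circuits of size three and four are called \textbf{triangles} and \textbf{squares}.
A \textbf{chord} of a circuit $C\subseteq A$ is an element of $A\setminus C$ in the span of $C$.
It divides $C$ into two parts, each of which forms a smaller circuit with the chord.
We say that $A$ is \textbf{chordal} if each circuit of size at least four has a chord, that is, if no localization is such a circuit.

Chordality does not imply freeness.
The following configuration was used by Cordovil, Forge, and Klein \cite{CFK} to show that it does not imply supersolvability.

\begin{definition}
A \textbf{grid} is the set of the nine entries of an array
\begin{equation}\label{grid}
\begin{pmatrix}
p & q & p+q\\
r & u & r+u\\
p+r & q+u & p+q+r+u
\end{pmatrix},
\end{equation}
where $p,q,r,u$ are linearly independent.
Its matroid is $M^{*}(K_{3,3})$.
A configuration is \textbf{totally chordal} if it is chordal and none of its localizations is a grid.
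\end{definition}

Our main theorem says that the grid is the only additional obstruction.
Figure~\ref{Fig:known} compares it with the earlier results.

\begin{figure}[t]
\centering
\begin{tabular}{|l|l|}
\hline
Class of binary matroids & Characterization of freeness\\
\hline
Graphic matroids & Stanley, Theorem~\ref{Stanley}\\
Complete lifts of signed graphs & Suyama, Torielli, and Tsujie \cite{STT24}\\
Regular matroids & Liang and Wang \cite{LW}\\
All & Theorem~\ref{main}\\
All, with multiplicities & Theorem~\ref{multi}\\
\hline
\end{tabular}
\caption{Characterizations of free binary arrangements}\label{Fig:known}
\end{figure}

\begin{theorem}\label{main}
For a configuration $A$, the following are equivalent:
\begin{enumerate}[(1)]
\item\label{main1} $A$ is totally chordal.
\item\label{main2} $\A(A)$ is free.
\item\label{main3} The restriction of $\A(A)$ to every element of its intersection lattice is free.
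\item\label{main4} The characteristic polynomial of every localization has only real roots.
\item\label{main5} No interval of the intersection lattice of $\A(A)$ is isomorphic to the lattice of a square or of a grid.
\end{enumerate}
\end{theorem}

The implication $(\ref{main2})\Rightarrow(\ref{main3})$ is Orlik's conjecture, which Edelman and Reiner \cite{ER93} disproved for real arrangements.
The implication $(\ref{main4})\Rightarrow(\ref{main2})$ is a converse of Terao's factorization theorem.
A binary matroid that is realizable in a characteristic other than two is regular \cite{Oxl}.
Hence, in view of \cite{LW} and \cite{Zie90}, Theorem~\ref{main} decides the freeness of every arrangement with a binary matroid, over every field.

The proof also yields the exponents.
Let $\lev(v)$ be the largest index $i$ with $v_i=1$, called the \textbf{level} of $v$.
A configuration is \textbf{layered} if it contains the sum of any two of its distinct elements of equal level.
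If $\alpha,v\in A$ violate this condition and $\lev(\alpha)=i$, then we replace by $w+\alpha$ every $w\in A\setminus\{\alpha\}$ such that $w_i=1$ and $w+\alpha\notin A$.
Let $\tau(A)$ denote the number of triangles in $A$.

\begin{theorem}\label{exponents}
After at most $\ell|A|$ such steps, chosen arbitrarily, $A$ becomes a layered configuration $A^{*}$.
If $A^*$ has $e_i$ elements of level $i$, then
\[
\tau(A)\le\sum_{i=1}^{\ell}\binom{e_i}{2}.
\]
Equality holds if and only if $A$ is free, and then the exponents are $e_1,\dots,e_\ell$.
\end{theorem}

The step above is an instance of what we call a compression.
For graphs it is the transformation of Kelmans \cite{Kel}.
The idea of moving hyperplanes while keeping a Ziegler restriction fixed, and then applying the criterion of Abe and Yoshinaga \cite{AY}, comes from the work of Slofstra \cite{Slo} on Peterson translation of coconvex sets of roots.
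The main work here is to show that compression preserves total chordality.
The division theorem \cite{Abe}, on which \cite{STT19,TT} rest, cannot take its place: there are free binary arrangements without any divisional hyperplane (Example~\ref{caps}).

The paper proceeds as follows.
Section~\ref{sec:review} contains the algebraic tools.
In Section~\ref{sec:matroids}, we show that total chordality is inherited by contractions.
Compressions are studied in Section~\ref{sec:compressions}, and Theorems~\ref{main} and~\ref{exponents} are proved in Section~\ref{sec:proof}.
In Section~\ref{sec:applications}, we treat multiarrangements and return to signed graphs in characteristic zero.
Section~\ref{sec:problems} describes what remains open.

\section{Review of free arrangements and multirestrictions}\label{sec:review}

In this section the field $\K$ is arbitrary.
We refer to \cite{OT} and \cite{Zie89} for background.
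Let $S=\K[x_1,\dots,x_\ell]$, and let $\alpha_H$ be a defining linear form of a hyperplane $H$.
A \textbf{multiarrangement} is an arrangement $\A$ with a function $m\colon\A\to\mathbb{Z}_{>0}$.
It is \textbf{free} if
\[
D(\A,m)\coloneqq\{\theta\in\Der(S)\mid \theta(\alpha_H)\in\alpha_H^{m(H)}S\text{ for all }H\in\A\}
\]
is a free $S$-module.
The polynomial degrees of a homogeneous basis are then its \textbf{exponents}.
For $m=1$ we write $D(\A)$.
For a subspace $Y$, the \textbf{localization} $\A_Y$ consists of the members of $\A$ containing $Y$.

We use the following standard facts.
Freeness is unaffected by field extension and passes to localizations.
Homogeneous elements $\theta_1,\dots,\theta_\ell\in D(\A,m)$ form a basis if and only if $\det(\theta_i(x_j))$ is a nonzero constant multiple of $\prod_H\alpha_H^{m(H)}$ (\textbf{Saito's criterion}).
The exponents of a free arrangement are the roots of its characteristic polynomial $\chi(\A,t)$ (\textbf{Terao's factorization theorem} \cite{Ter}).

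\begin{theorem}[Bj\"orner--Edelman--Ziegler \cite{BEZ}, Jambu--Terao \cite{JT}]\label{supersolvable}
Let $\varnothing=\A_0\subseteq\A_1\subseteq\dots\subseteq\A_r=\A$, where $\A_i$ has rank $i$.
Suppose that the intersection of any two distinct members of $\A_i\setminus\A_{i-1}$ lies in a member of $\A_{i-1}$.
Then $\A$ is supersolvable and free, with nonzero exponents $|\A_i\setminus\A_{i-1}|$.
\end{theorem}

Let $X$ be a subspace of dimension $r$ with ideal $I\subseteq S$, and let $\B$ be an arrangement none of whose members contains $X$.
The intersections $H\cap X$, counted with multiplicity, form a multiarrangement $(\B^X,m)$ in $X$.
Put
\[
M(\B)\coloneqq\{\theta\in D(\B)\mid\theta(z)=0\text{ for every linear form }z\in I\}.
\]
In suitable coordinates, an element of $M(\B)$ is given by $r$ coefficients.
The determinant of any $r$ elements is divisible by $\prod_{H\in\B}\alpha_H$, and Saito's criterion holds for $M(\B)$ with the usual proof.

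When $X$ is a hyperplane, the first part of the next theorem is due to Ziegler \cite{Zie89} and the second to Abe and Yoshinaga \cite[Theorem 4.1]{AY}.
We need arbitrary codimension and characteristic, so we include a proof.
It follows the method of Yoshinaga \cite{Yos04}.

\begin{theorem}\label{restriction}
The following hold:
\begin{enumerate}[(1)]
\item\label{restriction1} If $M(\B)$ is free, then restriction to $X$ carries a homogeneous basis of $M(\B)$ to a basis of $D(\B^X,m)$.
\item\label{restriction2} Suppose that $(\B^X,m)$ is free, and that $M(\B_Y)$ is free for every subspace $Y\subseteq X$ of codimension at most two in $X$.
Then $M(\B)$ is free.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{restriction1}) Restrict the determinant to $X$ and apply Saito's criterion.

(\ref{restriction2}) We may assume that $\K$ is algebraically closed.
We use induction on the rank of $\B^X$.
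After dividing the ambient space by $X\cap\bigcap_{H\in\B}H$, we may assume that this rank is $r$.
If $r\le2$, take $Y=0$.

Let $r\ge3$.
Let $\mathcal E$ be the sheaf of $M(\B)$ on projective space and $\mathcal F$ the sheaf of $D(\B^X,m)$ on $\mathbb P(X)$.
For a nonzero point $p\in X$, the module $M(\B_{\K p})$ is free by the induction hypothesis, and it agrees with $M(\B)$ near $p$.
By (\ref{restriction1}), $\mathcal E$ is therefore locally free along $\mathbb P(X)$ and restricts to $\mathcal F$.
Thus $I^j\mathcal E/I^{j+1}\mathcal E$ is a sum of copies of $\mathcal F(-j)$.
All twists of this sheaf have vanishing $H^1$, since $\mathcal F$ is a sum of line bundles and $\dim\mathbb P(X)\ge2$.

Let $\theta\in D(\B^X,m)$ have degree $d$, and take $j>d$.
Then $\theta$ lifts to a section of $(\mathcal E/I^j\mathcal E)(d)$.
The modules $S/I^j$ and $S/(I^j+\alpha_HS)$, for $H\in\B$, have depth at least two.
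So the sections of degree $d$ of their sheaves are $S_d$ and $(S/\alpha_HS)_d$, respectively.
By the first fact, the coefficients of the lift are polynomials.
By the second, the resulting derivation belongs to $M(\B)$.
Lifting a basis of $D(\B^X,m)$ in this way, we obtain $r$ elements whose determinant is nonzero of degree $|\B|$.
They form a basis of $M(\B)$.
\end{proof}

\section{Preliminaries from binary matroids}\label{sec:matroids}

\subsection{Flats and contractions}

From now on, a \textbf{flat} of a configuration $A$ means a subspace $F\subseteq V$ spanned by $A\cap F$.
The \textbf{contraction} $A/F$ is the set of nonzero images of elements of $A$ in $V/F$.
It corresponds to a restriction of $\A(A)$.
We abbreviate $A/\langle\alpha\rangle$ to $A/\alpha$.

\begin{lemma}\label{free vector}
Let $F$ be a flat of $A$.
Suppose that $w\in F$ lies in no flat properly contained in $F$.
Then $A\cap F$ is a basis of $F$, and $w$ is the sum of its elements.
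\end{lemma}

\begin{proof}
By assumption, $w$ is the sum of all elements of every basis of $F$ contained in $A$.
If $A\cap F$ were dependent, two such bases would differ in exactly one element and so have different sums.
\end{proof}

The next lemma is known; see Douthitt and Oxley \cite{DO}.

\begin{lemma}\label{chordal contraction}
Every contraction of a chordal configuration is chordal.
\end{lemma}

\begin{proof}
Suppose that $(A\cap G)/F$ is a circuit of size $n\ge4$ for flats $F\subseteq G$, and take $\dim G$ minimal.
Choose $v_1,\dots,v_n\in A$ over the elements of the circuit, and put $w=\sum_i v_i\in F$.
If $w$ lay in a flat $F'\subsetneq F$, then $G'=F'+\langle v_1,\dots,v_n\rangle$ would satisfy $G'\cap F=F'$, and $(A\cap G')/F'$ would be a circuit of size $n$.
So Lemma~\ref{free vector} applies to $w$.
In particular, $w$ does not depend on our choices, and hence each $v_i$ is unique.
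Thus $A\cap G$ has $\dim G+1$ elements, spans $G$, and has sum zero.
It is a circuit of size at least four, so $A$ is not chordal.
\end{proof}

Note also that a chordal configuration without triangles is independent, because a circuit of minimal size has no chord.

\subsection{The grid}\label{subsec:grid}

The linear relations among the entries of (\ref{grid}) form a space of dimension five, which is spanned by the three rows and the three columns.
So the indicator function of a subset with sum zero has the form $(i,j)\mapsto\rho_i+\kappa_j$ with $\rho_i,\kappa_j\in\F_2$.
In particular, the rows and the columns are the only triangles.
Permuting rows or columns gives another array of the form (\ref{grid}).

The six nonzero vectors of $\langle p,q,r,u\rangle$ outside the grid form the triangles
\[
\{p+u,\ p+q+r,\ q+r+u\}\quad\text{and}\quad\{q+r,\ p+q+u,\ p+r+u\},
\]
which span complementary subspaces.
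If we call them $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, then the grid consists of the nine sums $a_i+b_j$.

A subset $Z$ of a grid is \textbf{linked} if, whenever it contains the entries at $(i,j)$ and $(i',j')$, it contains at least one of the entries at $(i,j')$ and $(i',j)$.

\begin{lemma}\label{linked}
Let $Z$ be a linked subset of a grid $Q$.
Then every subset of $Q\setminus Z$ with sum zero is a symmetric difference of triangles contained in $Q\setminus Z$.
\end{lemma}

\begin{proof}
Write the indicator function as $\rho_i+\kappa_j$.
Then $\rho_i=\kappa_j$ at each position $(i,j)$ of $Z$.
Since $Z$ is linked, this value is the same for all positions of $Z$.
Adding it to all $\rho_i$ and $\kappa_j$, we may assume that it is zero.
Then the rows with $\rho_i=1$ and the columns with $\kappa_j=1$ avoid $Z$.
\end{proof}

\begin{proposition}\label{nonreal}
The characteristic polynomial of a grid, or of a circuit of size at least four, has a non-real root.
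\end{proposition}

\begin{proof}
We compute in the span.
A circuit of size $n$ has $t\chi(t)=(t-1)^n+(-1)^n(t-1)$, which vanishes whenever $(1-t)^{n-1}=1$.
For a grid, $\chi(t)=t^4-9t^3+30t^2-\cdots$, since $\binom92-6=30$.
We have $\chi(1)=0$.
Moreover, $\chi(2)$ counts the linear forms equal to $1$ on all nine vectors, so $\chi(2)=0$.
Hence $\chi(t)=(t-1)(t-2)(t^2-6t+10)$.
\end{proof}

\subsection{Single and double elements}\label{subsec:single}

Fix $\alpha\in A$ and a complement $U$ of $\langle\alpha\rangle$ in $V$.
We identify $V/\langle\alpha\rangle$ with $U$ and put $N\coloneqq A/\alpha\subseteq U$.
An element $x\in N$ is \textbf{double} if both $x$ and $x+\alpha$ belong to $A$, and \textbf{single} otherwise.
Let $N_1$ and $N_2$ be the sets of single and double elements.
For $x\in N_1$, write
\[
\tilde x=x+f(x)\alpha,\qquad f(x)\in\F_2,
\]
for the element of $A$ over $x$.
We keep this notation for the rest of the paper.

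The localizations of $A$ that are squares containing $\alpha$ correspond to the triangles in $N_1$ on which $f$ has sum $1$.
So, if $A$ is chordal, then $f$ has sum $0$ on each triangle in $N_1$, and
\begin{equation}\label{lift}
x,y\in N_1,\ x+y\in N\quad\Longrightarrow\quad\tilde x+\tilde y\in A.
\end{equation}

\begin{lemma}\label{base}
Let $A$ be chordal.
Let $d,d'\in N_2$ and $e,e'\in N$ be four distinct elements with sum zero.
Suppose that $d+d'\notin N$ and that neither $d+e$ nor $d+e'$ is double.
Then $d+e,d+e'\in N_1$, and some localization of $A$ is a grid.
\end{lemma}

\begin{proof}
Put $s=d+e$ and $s'=d+e'$.
By Lemma~\ref{chordal contraction}, the square $\{d,d',e,e'\}$ has a chord in $N$.
So we may assume that $s\in N_1$.
Choose $\tilde e,\tilde e'\in A$ over $e,e'$, and put $v=\tilde s+\alpha$.
The vectors $\tilde e+v$ and $\tilde e'+v$ lie over $d$ and $d'$.
Hence $\{\tilde e,\tilde e',\tilde e+v,\tilde e'+v\}$ is a square in $A$.
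Neither $v$ nor $\tilde e+\tilde e'$ belongs to $A$, so its chord is $\tilde e+\tilde e'+v$, which lies over $s'$.
Therefore $s'\in N_1$ and
\[
\tilde e+\tilde e'+\tilde s+\tilde s'=\alpha.
\]
This holds for every choice of $\tilde e$ and $\tilde e'$, so $e$ and $e'$ are single.
Now $A\cap\langle\alpha,d,e,e'\rangle$ has nine elements.
It is the grid (\ref{grid}) with $(p,q,r,u)=(\tilde e,\tilde s,\tilde s',\tilde e')$.
\end{proof}

\begin{proposition}\label{contraction}
Every localization and every contraction of a totally chordal configuration is totally chordal.
\end{proposition}

\begin{proof}
The claim on localizations is immediate.
For contractions, it suffices to treat $N=A/\alpha$, which is chordal by Lemma~\ref{chordal contraction}.
Suppose that a localization of $N$ is a grid.
After localizing $A$, we may assume that $N$ is a grid spanning $U$.

Let $d,d'\in N_2$ lie in different rows and columns, and let $s$ be the entry in the row of $d$ and the column of $d'$.
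Put $e=d+s$ and $e'=d'+s$.
Then $d+d'\notin N$ and $d+e'\notin N$, so $s$ is double by Lemma~\ref{base}.
Thus $N_2$ is linked.
By Lemma~\ref{linked}, $f$ has sum $0$ on every subset of $N_1$ with sum zero.
Hence $f$ extends to a linear form on $U$.
The intersection of $A$ with $\{x+f(x)\alpha\mid x\in U\}$ is then a grid, a contradiction.
\end{proof}

\section{Compressions}\label{sec:compressions}

We first translate Theorem~\ref{restriction}.

\begin{proposition}\label{full subspace}
Let $T\subseteq V$ be a subspace of dimension $k$ with $T\setminus\{0\}\subseteq A$.
For $x\in A/T$, let $m(x)$ be the number of elements of $A$ over $x$.
Then $A$ is free if and only if the following hold:
\begin{enumerate}[(i)]
\item The multiarrangement $(\A(A/T),m)$ is free.
\item $A\cap G$ is free for every subspace $G\supseteq T$ with $\dim G\le k+2$.
\end{enumerate}
In this case, the exponents of $A$ are $1,2,\dots,2^{k-1}$ together with those of $(\A(A/T),m)$.
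\end{proposition}

\begin{proof}
Let $X$ be the common zero set of $T$, and put $\B=\A(A\setminus T)$.
The derivation $\theta_j=\sum_ix_i^{2^j}\partial_i$ satisfies $\theta_j(v)=v^{2^j}$ for $v\in V$, so it lies in $D(\A(A))$.
For a basis $z_1,\dots,z_k$ of $T$, the Moore determinant $\det(\theta_j(z_i))$, where $0\le j<k$, is the product of the nonzero elements of $T$.
It remains divisible by this product when one $\theta_j$ is replaced by any element of $D(\A(A))$.
Cramer's rule gives
\[
D(\A(A))=M(\B)\oplus S\theta_0\oplus\dots\oplus S\theta_{k-1}.
\]
The same holds for each $A\cap G$ with $G\supseteq T$.
The assertion now follows from Theorem~\ref{restriction} and the fact that freeness passes to localizations.
\end{proof}

\begin{definition}
In the notation of Subsection~\ref{subsec:single}, the \textbf{compression} of $A$ along $\alpha$ onto $U$ is
\[
A'\coloneqq\{\alpha\}\cup N\cup(N_2+\alpha).
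\]
\end{definition}

In other words, $\tilde x$ is replaced by $x$ for each $x\in N_1$.
The step described before Theorem~\ref{exponents} is the compression along $\alpha$ onto $\{w\mid w_i=0\}$.
If $f$ extends to a linear form on $U$, then $A$ and $A'$ are isomorphic.

\begin{lemma}\label{through alpha}
No localization of $A'$ containing $\alpha$ is a grid or a circuit of size at least four.
\end{lemma}

\begin{proof}
In either case, $\alpha$ would be a sum of elements $v\in A'\setminus\{\alpha\}$ with $v+\alpha\notin A'$.
For a circuit, take all the other elements.
For a grid, take the four entries outside the row and the column of $\alpha$.
But every such $v$ lies in $U$.
\end{proof}

\begin{proposition}\label{triangles}
The following hold:
\begin{enumerate}[(1)]
\item\label{triangles1} $\tau(A')-\tau(A)$ is the number of localizations of $A$ that are squares containing $\alpha$.
\item\label{triangles2} If $A'$ is free and $\tau(A')=\tau(A)$, then $A$ is free with the same exponents.
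\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{triangles1}) Both configurations have $|N_2|$ triangles containing $\alpha$.
Every other triangle lies over a triangle of $N$.
Over a triangle with $j\ge1$ double elements, both have $2^{j-1}$ triangles.
Over a triangle in $N_1$, the configuration $A'$ has one, while $A$ has one or none according as $f$ has sum $0$ or $1$ on it.

(\ref{triangles2}) A configuration of rank at most three is a square, is independent, or contains a triangle.
In the last two cases it is free by Theorem~\ref{supersolvable}.
So, by (\ref{triangles1}), $A$ satisfies condition (ii) of Proposition~\ref{full subspace} for $T=\langle\alpha\rangle$.
The multiarrangement in condition (i) is the same for $A$ and $A'$.
\end{proof}

\begin{proposition}\label{layered}
A layered configuration with $e_i$ elements of level $i$ is free with exponents $e_1,\dots,e_\ell$, and it has $\sum_i\binom{e_i}{2}$ triangles.
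\end{proposition}

\begin{proof}
Adding the nonempty levels in increasing order gives a filtration as in Theorem~\ref{supersolvable}.
In each triangle exactly two elements have the same level, and each such pair lies in exactly one triangle.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Lemmas}

Our aim is to show that a compression of a totally chordal configuration is totally chordal.
The difficulty is that compression does not commute with contraction: two single elements may merge into a double element in a contraction of $A$, but not in the corresponding contraction of $A'$.
The next lemma deals with this.
For a flat $F$ of $N$, call an element of $N/F$ \textbf{heavy} if it is the image of an element of $N_2$.

\begin{lemma}\label{heavy}
Let $A$ be totally chordal, $\alpha\in A$, and $F$ a flat of $N=A/\alpha$.
Let $d,d',e,e'$ be distinct elements of $N/F$ with sum zero.
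If $d$ and $d'$ are heavy and $d+d'\notin N/F$, then $d+e$ or $d+e'$ is a heavy element of $N/F$.
\end{lemma}

\begin{proof}
Take a counterexample with $\dim V$ minimal, and put $s=d+e$ and $s'=d+e'$.
By Lemma~\ref{base}, $F\ne0$.
By Proposition~\ref{contraction} and minimality, the lemma holds for all localizations and contractions of $A$ in spaces of smaller dimension, with any distinguished element.

\medskip
\noindent\emph{Step 1. The set $N\cap F$ is a basis of $F$, and $N$ has exactly one element over each of $e$ and $e'$.}

Choose $\delta,\delta'\in N_2$ over $d,d'$ and $\varepsilon,\varepsilon'\in N$ over $e,e'$.
Put $w=\delta+\delta'+\varepsilon+\varepsilon'\in F$.
Suppose that $w$ lies in a flat $F'\subsetneq F$ of $N$.
Then $U'=F'+\langle\delta,\delta',\varepsilon\rangle$ contains $\varepsilon'$ and satisfies $U'\cap F=F'$.
Hence $A\cap(U'+\langle\alpha\rangle)$, with the flat $F'$, is a smaller counterexample.
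So Lemma~\ref{free vector} applies to $w$.
It shows that $N\cap F$ is a basis and that $w$ does not depend on our choices.
This proves Step~1.

\medskip
Write $N\cap F=\{\beta_1,\dots,\beta_k\}$ and $\beta=\beta_1$.
All elements of $N$ over $s$ or $s'$ are single.
A \textbf{rung} is a pair $\{x,x+\beta\}$ of such elements, and its \textbf{type} is the sum of the two elements of $A$ over it.
The type is $\beta$ or $\beta+\alpha$, and it belongs to $A$ by (\ref{lift}).

\medskip
\noindent\emph{Step 2. All rungs have the same type.}

We apply the lemma to the configuration $N$ with the distinguished element $\beta$.
In that setting, a class is heavy when it contains two elements of $N$ with sum $\beta$.
We call such a class $\beta$-heavy.

Suppose that there are rungs over both $s$ and $s'$.
Then $s,s',d,d'$ are distinct elements of $N/F$ with sum zero, $s$ and $s'$ are $\beta$-heavy, and $s+s'=d+d'\notin N/F$.
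So $s+d=e$ or $s+d'=e'$ is $\beta$-heavy, contrary to Step~1.
Hence all rungs lie in one coset of $F$.

Suppose that two rungs $\{x,x+\beta\}$ and $\{y,y+\beta\}$ have different types.
We may write $y=x+\sum_{h\in J}\beta_h$ with $\varnothing\ne J\subseteq\{2,\dots,k\}$.
Choose the two rungs so that $|J|$ is minimal.
Then
\begin{equation}\label{between}
\text{no rung contains }x+\textstyle\sum_{h\in J'}\beta_h\text{ with }\varnothing\ne J'\subsetneq J,
\end{equation}
since its type would differ from that of one of the two chosen rungs.

Assume that $J$ contains distinct indices $i$ and $j$.
Contract $N$ by the span of $\beta$ and the $\beta_h$ with $h\in J\setminus\{i,j\}$.
The images of $x,y,\beta_i,\beta_j$ are distinct and have sum zero, and the first two are $\beta$-heavy.
The image of $x+y$ equals that of $\beta_i+\beta_j$, and it is not in the contraction because $N\cap F$ is independent.
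So the image of $x+\beta_i$ or $x+\beta_j$ is $\beta$-heavy.
This contradicts (\ref{between}).

Therefore $J=\{i\}$.
Let $p,q,r,u\in A$ lie over $x,x+\beta,y,y+\beta$.
Since the types differ, $p+q+r+u=\alpha$, and so $p,q,r,u$ are independent.
By (\ref{lift}), all entries of (\ref{grid}) belong to $A$.
The other nonzero vectors in their span are $p+\alpha$, $q+\alpha$, $r+\alpha$, $u+\alpha$, and the two vectors over $\beta+\beta_i\notin N$.
None of them belongs to $A$.
Thus a localization of $A$ is a grid, and this contradiction proves Step~2.

\medskip
Let $\gamma\in A$ be the common type of the rungs, or any element of $A$ over $\beta$ if there is no rung.
Consider $A/\gamma$, with the image of $\alpha$ as distinguished element, and the flat $F/\langle\beta\rangle$ of $N/\beta$.
The contraction by this flat is again $N/F$, and $d,d'$ are still heavy.
If $s$ or $s'$ were now heavy, then two elements of $A$ over it would have sum $\alpha$ or $\alpha+\gamma$.
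The first case would give an element of $N_2$ over $s$ or $s'$, and the second a rung of type $\alpha+\gamma$.
Both are impossible.
Hence $A/\gamma$ is a smaller counterexample, a contradiction.
\end{proof}

In the next two lemmas, $A$ is totally chordal and $A'$ is a compression of $A$.
By Lemma~\ref{through alpha}, we only need to examine localizations $A'\cap G$ that span a subspace $G$ with $\alpha\notin G$.
After replacing $V$ by $G+\langle\alpha\rangle$, we have $G=\{x+\lambda(x)\alpha\mid x\in U\}$ for a linear form $\lambda$ on $U$.
Then $A'\cap G$ is isomorphic to
\[
N_\lambda\coloneqq N_2\cup(N_1\cap\Ker\lambda),
\]
which spans $U$.
Note that every element of $N\setminus N_\lambda$ is single and has $\lambda=1$, while every element of $N_\lambda$ with $\lambda=1$ is double.

\begin{lemma}\label{compression chordal}
$A'$ is chordal.
\end{lemma}

\begin{proof}
Suppose that $N_\lambda$ is a circuit of size $n\ge4$, with $n_0$ elements in $\Ker\lambda$.
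Let $F$ be spanned by $\min(n_0,n-4)$ of these elements.
The remaining elements of $N_\lambda$ map onto a circuit $C\subseteq N/F$ of size at least four.
The form $\lambda$ descends to $U/F$.
Every element of $N/F$ outside $C$ has $\lambda=1$ and is not heavy.

If $\lambda=1$ on $C$, then $N/F$ contains a circuit but no triangle.
If $\lambda=0$ on $C$, then $\lambda=0$ and $N/F=C$.
Both contradict Lemma~\ref{chordal contraction}.
So $\lambda$ takes both values on $C$.
By the choice of $F$, we then have $|C|=4$.
Write $C=\{d,d',e,e'\}$, where $\lambda=1$ on $d,d'$ and $\lambda=0$ on $e,e'$.
The elements $d$ and $d'$ are heavy.
We have $d+d'\notin N/F$, since $d+d'\notin C$ and $\lambda(d+d')=0$.
Finally, $d+e$ and $d+e'$ are outside $C$ and hence not heavy.
This contradicts Lemma~\ref{heavy}.
\end{proof}

\begin{lemma}\label{compression grid}
No localization of $A'$ is a grid.
\end{lemma}

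\begin{proof}
Suppose that $N_\lambda$ is a grid.
As in Subsection~\ref{subsec:grid}, write its elements as $c_{ij}=a_i+b_j$.
By Proposition~\ref{contraction}, $N\ne N_\lambda$, so we may assume that $a_1\in N$.
The square $\{a_1,c_{11},c_{12},c_{13}\}$ has a chord in $N$, so we may also assume that $b_1\in N$.
Then $a_1$ and $b_1$ are single and have $\lambda=1$.
Choose the remaining labels so that
\[
\lambda(a_2)=\lambda(b_2)=1,\qquad\lambda(a_3)=\lambda(b_3)=0.
\]
It follows that $a_3,b_3\notin N$ and $c_{13},c_{23},c_{31},c_{32}\in N_2$.
Hence $N_1$ is contained in the grid
\[
Q=\begin{pmatrix}
a_1 & b_1 & c_{11}\\
b_2 & a_2 & c_{22}\\
c_{12} & c_{21} & c_{33}
\end{pmatrix}.
\]
The set $Z=Q\setminus N_1$ consists of the double entries $c_{ij}$ and those of $a_2,b_2$ that are not in $N$.
Lemma~\ref{heavy} with $F=0$ gives the following three facts.
\begin{enumerate}[(i)]
\item If some $d\in\{c_{11},c_{22}\}$ and some $d'\in\{c_{12},c_{21}\}$ are double, then $c_{33}$ is double.
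Indeed, take $e=d+c_{33}$ and $e'=d'+c_{33}$, and note that $\{d+d',d+e'\}=\{a_3,b_3\}$.
\item If $a_2\notin N$ and $b_j\in N$, where $j\in\{1,2\}$, then $c_{1j}$ is single.
Otherwise take $(d,d',e,e')=(c_{1j},c_{3j},b_j,c_{2j})$.
Then $d+d'=a_2$, and neither $d+e=a_1$ nor $d+e'=a_3$ is double.
\item At least one of $c_{21},c_{22}$ is double.
Indeed, take $(d,d',e,e')=(c_{31},c_{32},a_1,c_{13})$.
Then $d+d'=b_3$, $d+e=c_{21}$, and $d+e'=c_{22}$.
\end{enumerate}

We claim that $Z$ is linked.
Consider two elements of $Z$ in different rows and columns.
If both have the form $c_{ij}$, then $c_{33}\in Z$ by (i), as required.
Otherwise, by the symmetry between the $a_i$ and the $b_j$, we may assume that one of them is $a_2$.
The other is $c_{11}$, $c_{12}$, or $c_{33}$.
The first case is excluded by (ii).
In the second, $b_2\in Z$ by (ii).
In the third, $c_{21}\in Z$ or $c_{22}\in Z$ by (iii).
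This proves the claim.

By Lemma~\ref{linked}, $f$ extends to a linear form on $U$.
Hence $A$ is isomorphic to $A'$, and a localization of $A$ is a grid, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{exponents}}

Each step described before Theorem~\ref{exponents} lowers the level of $v$ and raises no level.
So, after at most $\ell|A|$ compressions, we reach a layered configuration $A^*$.

\begin{proof}[Proof of Theorem \ref{main}]
$(\ref{main1})\Rightarrow(\ref{main2})$
By Lemmas~\ref{compression chordal} and~\ref{compression grid}, all configurations in the sequence from $A$ to $A^*$ are totally chordal.
By Proposition~\ref{triangles}(\ref{triangles1}), they have the same number of triangles.
The last one is free by Proposition~\ref{layered}.
Applying Proposition~\ref{triangles}(\ref{triangles2}) backwards along the sequence, we see that $A$ is free.

$(\ref{main2})\Rightarrow(\ref{main4})$
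Every localization is free, so Terao's factorization theorem applies to it.

$(\ref{main4})\Rightarrow(\ref{main1})$
This is Proposition~\ref{nonreal}.

$(\ref{main2})\Leftrightarrow(\ref{main3})$
Combine the equivalence of (\ref{main1}) and (\ref{main2}) with Proposition~\ref{contraction}.
The converse is the case of the ambient space.

$(\ref{main1})\Leftrightarrow(\ref{main5})$
The intervals are the lattices of the configurations $(A\cap G)/F$ for flats $F\subseteq G$.
A configuration is determined up to isomorphism by its lattice, since the circuits generate all linear relations.
So Proposition~\ref{contraction} gives one implication.
For the other, note that a circuit of size at least four contracts to a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponents}]
By Propositions~\ref{triangles} and~\ref{layered}, we have $\tau(A)\le\tau(A^*)=\sum_i\binom{e_i}{2}$, and equality implies that $A$ is free with exponents $e_1,\dots,e_\ell$.
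Conversely, a free configuration is totally chordal, and we have just seen that equality holds in that case.
\end{proof}

\begin{example}\label{caps}
Let $\ell\ge8$ and write $V=P\oplus P'$ with $\dim P,\dim P'\ge4$.
Fix nonzero vectors $p\in P$ and $p'\in P'$.
The set
\[
\{x+p'\mid x\in P\setminus\{0,p\}\}\cup\{p+y\mid y\in P'\setminus\{0,p'\}\}
\]
has no triangle.
Extend it to a maximal configuration $\Sigma$ without triangles.
Then $\Sigma$ avoids the $(|P|-2)(|P'|-2)$ sums of one element from each part, and hence $|\Sigma|<2|P|+2|P'|\le2^{\ell-2}$.

The complement $A=V\setminus(\Sigma\cup\{0\})$ meets every two-dimensional subspace.
It is therefore totally chordal and free (compare \cite{Yos06}).
The number $\chi(\A(A),2^j)$ counts the linear maps $V\to\F_2^j$ whose kernel avoids $A$, so it vanishes for $j\le\ell-2$.
Thus the exponents are $1,2,\dots,2^{\ell-2}$ and $2^{\ell-1}-|\Sigma|$.

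By maximality, each $\alpha\in A$ is a sum of two elements of $\Sigma$.
Hence $|A/\alpha|\le2^{\ell-1}-2$, and $|A|-|A/\alpha|$ exceeds all exponents.
It follows that $\chi(\A(A/\alpha),t)$ never divides $\chi(\A(A),t)$.
In particular, $\A(A)$ is not divisionally free, inductively free, or supersolvable.
\end{example}

\section{Multiarrangements and signed graphs}\label{sec:applications}

\subsection{Free multiplicities}

Let $A\subseteq V$ be a configuration and $m\colon A\to\mathbb Z_{>0}$ a function.
Choose $k$ with $2^k\ge\max m$, and identify $T=\F_2^k$ with $\{0,1,\dots,2^k-1\}$ by binary expansion.
Define a configuration in $V\oplus T$ by
\[
A[m]\coloneqq(T\setminus\{0\})\cup\{v+z\mid v\in A,\ z\in T,\ z<m(v)\}.
\]
This is a binary counterpart of the extension by intervals used by Yoshinaga \cite{Yos10} in characteristic zero.

\begin{theorem}\label{multi}
In characteristic two, the multiarrangement $(\A(A),m)$ is free if and only if $A[m]$ is totally chordal.
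In this case, its exponents are obtained from those of $A[m]$ by removing $1,2,\dots,2^{k-1}$.
\end{theorem}

\begin{proof}
Let $\alpha\in T$ be nonzero, and consider its highest nonzero binary digit.
If $z\in T$ has this digit equal to $1$, then the vector $z+\alpha$ represents a smaller integer than $z$.
Hence $A[m]$ equals its own compression along $\alpha$ onto the subspace where this digit vanishes.
By Lemma~\ref{through alpha}, no localization of $A[m]$ meeting $T$ is a grid or a circuit of size at least four.

Let $G\supseteq T$ with $\dim G\le k+2$.
Every subspace of $G$ of dimension at least three contains a nonzero element of $T$.
So $A[m]\cap G$ is totally chordal, and hence free.
The assertion follows from Proposition~\ref{full subspace} and Theorem~\ref{main}.
\end{proof}

\subsection{Signed graphs}

Let $G$ be a signed graph on $\{1,\dots,\ell\}$ with positive edges $E^+$ and negative edges $E^-$.
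We use the terminology of \cite{STT19}.
Over a field of characteristic zero, let $\B(G)$ consist of all hyperplanes $\{x_i=0\}$ and the hyperplanes $\{x_i\mp x_j=0\}$ for $\{i,j\}\in E^{\pm}$.
In the $\F_2$-space with ordered basis $\alpha,v_1,\dots,v_\ell$, the \textbf{complete lift} of $G$ is
\[
\Lambda(G)\coloneqq\{\alpha\}\cup\{v_i+v_j\mid\{i,j\}\in E^+\}\cup\{v_i+v_j+\alpha\mid\{i,j\}\in E^-\}.
\]
A localization not containing $\alpha$ is, after a switching, a localization of the graph of positive edges.
In particular, it is not a grid.
A localization containing $\alpha$ is the complete lift of a disjoint union of induced subgraphs.
The contraction of a grid by one element is the configuration of $K_4$.
It follows that $\Lambda(G)$ is totally chordal if and only if the following hold:
\begin{enumerate}[(I)]
\item $G$ is balanced chordal.
\item No induced subgraph of $G$ is an unbalanced cycle of length at least three.
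\item No induced subgraph of $G$ consists of an unbalanced $4$-cycle together with a positive and a negative edge on each diagonal.
\end{enumerate}
These are the conditions that characterize the freeness of $\B(G)$ in \cite{TT}.
Thus the sporadic obstruction found there is the grid.
Our lemmas give a short proof of the difficult implication in \cite{STT19,TT}.
They also give a graphical rule for the exponents, as asked for in \cite[Section 7]{STT19}, when all loops are present.

\begin{corollary}\label{signed}
Suppose that $G$ satisfies {\rm(I)}, {\rm(II)}, and {\rm(III)}.
Then the procedure of Theorem~\ref{exponents} turns $\Lambda(G)$ into $\Lambda(G^*)$ for a signed graph $G^*$.
The arrangement $\B(G)$ is free with exponents $1+d_1,\dots,1+d_\ell$, where $d_j$ is the number of edges of $G^*$ joining $j$ to smaller vertices.
\end{corollary}

\begin{proof}
Each step is a compression along an edge $\{i,j\}$ with $i<j$, say of sign $\sigma$.
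For $h\ne i,j$, it replaces an edge $\{j,h\}$ of sign $\sigma'$ by the edge $\{i,h\}$ of sign $\sigma\sigma'$, unless the latter is already present.
So the result is $\Lambda(G')$ for a signed graph $G'$.
By Lemmas~\ref{compression chordal} and~\ref{compression grid}, $G'$ again satisfies (I)--(III).
The arrangements $\B(G)$ and $\B(G')$ induce the same multiarrangement on the hyperplane $H=\{x_i=\sigma x_j\}$.

An irreducible localization of $\B(G)$ of rank three comes either from a balanced graph, which is chordal by (I), or from an induced subgraph on three vertices with all loops, which has a signed-simplicial vertex by (II).
So all localizations of rank at most three are free.
For $X=H$, the module $D(\B(G))$ is the direct sum of $M(\B(G)\setminus\{H\})$ and the multiples of the Euler derivation, and likewise for the localizations containing $H$.
By Theorem~\ref{restriction}, if $\B(G')$ is free, then $\B(G)$ is free with the same exponents.

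Finally, since $\Lambda(G^*)$ is layered, adding the vertices of $G^*$ in increasing order gives a filtration of $\B(G^*)$ as in Theorem~\ref{supersolvable}.
\end{proof}

\section{Open Problems}\label{sec:problems}

Compression never decreases the number of triangles over $\F_2$, and our proof depends on this.
We know no operation with this property over other fields.
Thus the present method does not decide freeness for the subarrangements of exceptional Weyl arrangements, nor does it settle Terao's conjecture in characteristic zero.

\begin{problem}
Determine the minimal non-free localizations of arrangements over $\F_3$.
\end{problem}

In a simply laced root system, the ideals of the root poset are the natural substitute for layered configurations.
For coconvex sets, the following question has a positive answer by \cite{Slo}.

\begin{problem}
Let $\A$ be a free subarrangement of a simply laced Weyl arrangement.
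Can $\A$ be turned into the arrangement of an ideal in a root subsystem by steps that each preserve a Ziegler restriction and the number of triangles?
\end{problem}

\end{document}
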